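\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfE}{\mathbf E}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\par\noindent{\bf Proof#1.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf The Gevrey Threshold for Generic Singularities\\ of Pressureless Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
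\maketitle

\noindent{\bf Abstract:} We study the concentration of mass on hypersurfaces in a pressureless gas, in any dimension $d\ge2$. Such solutions have previously been constructed for analytic data. We show that the threshold is the Gevrey class of order 2. For generic data of class $\G^s$ with $1<s\le2$, the smooth solution is continued past its first blow up by a singular surface of class $\G^s$. For every $s>2$, generic data admit no such continuation. In the plane, generic data of class $\G^s$, $s>2$, or of class $\C^\infty$, do not even admit one of class $\C^{1,\alpha}$. The same threshold governs the evolution of a singular surface which is present at the initial time.

\medskip
\noindent{\bf Key words:} Pressureless gases; singular surfaces; generic data; Gevrey classes; Carleman estimates.

\section{Introduction}\label{s:1}

This paper is concerned with a gas without pressure in $\R^d$, $d\ge2$. Its density and velocity solve the Cauchy problem
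\begin{equation}\label{SP}
\left\{\begin{array}{rl}
\partial_t\rho+\dv(\rho\bfv)&=~0,\\
\partial_t(\rho\bfv)+\dv(\rho\bfv\otimes\bfv)&=~0,
\end{array}\right.\qquad t>0,\quad x\in\R^d,
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)=\bar\rho(x),\qquad \bfv(0,x)=\bfw(x).
\end{equation}
Particles travel on straight lines and stick together when they meet. A smooth solution typically breaks down in finite time, after which one expects mass to accumulate on a moving hypersurface. In cosmology these surfaces are known as the pancakes of Zeldovich \cite{Z}.

For $d=2$, Bressan, Chen and Huang \cite{BCH} described the first blow up for a generic velocity field, and proved that a singular curve can be evolved for a short time when all data are analytic. They noted that its equations are not hyperbolic, and predicted that the problem is ill posed. The birth of the curve at the blow up time was then constructed in \cite{BCH2}, and Chen, El-Katri and Huang \cite{CEH} recently treated $d=3$. All these constructions use versions of the Cauchy--Kovalevskaya theorem and require analytic data. This leaves three questions.
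\begin{itemize}
\item[(i)] How much regularity is needed to evolve a given singular surface?
\item[(ii)] How much is needed to continue a smooth solution past its first blow up?
\item[(iii)] Below this level, is nonexistence exceptional or generic?
\end{itemize}
The answer to (i) and (ii) is the Gevrey class $\G^2$, in every dimension. Unlike the analytic class, it contains functions with compact support. The answer to (iii) is that nonexistence is generic.

Section~\ref{s:2} fixes the notation. In Section~\ref{s:3} we solve the equations of a singular surface in $\G^s$, $1\le s\le2$ (Theorem~\ref{t:31}). We also give a family of data for which a Lipschitz solution exists if and only if the data belong to $\G^2$. In Section~\ref{s:4} we show that a generic first blow up is nondegenerate, and that for data in $\G^s$, $s\le 2$, it gives birth to a unique singular surface of class $\G^s$ (Theorem~\ref{t:41}). In Section~\ref{s:5} we prove that for every $s>2$ both existence theorems fail on a residual set of data (Theorems~\ref{t:51} and \ref{t:52}). For $d=2$ the conclusion is stronger and covers $\C^\infty$ data: generically, no curve of class $\C^{1,\alpha}$ is born at the blow up point, and a given curve has no admissible Lipschitz evolution. The reason for the exponent 2 is that the linearized system contains two heat equations, with the roles of time and space interchanged.

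The negative results have two limitations. They concern solutions whose singular part is a surface in the sense of Sections~\ref{s:3} and \ref{s:4}, and do not exclude weak solutions with a more complicated structure. Moreover, for $d\ge3$ we exclude surfaces of class $\C^{1,\alpha}$ only for particular data (Remark~\ref{r:planar}). We do not know whether this stronger property is generic.

The Rankine--Hugoniot conditions for singular surfaces were studied by Rykov \cite{R1,R2} and by Aptekarev and Rykov \cite{AR}. For constant outer states in the plane, a reduction to an ill posed linear equation also goes back to Rykov. For measure-valued solutions in several dimensions we refer to \cite{BD,BN,Sever}. The idea of describing the birth of the surface by a Fuchsian system is due to \cite{BCH2}. Our Lemma~\ref{l:fuchs} is a variant of known existence theorems for such systems \cite{BG,PW}, and follows the Banach algebra method of \cite{PW}. Section~\ref{s:5} draws on three classical ideas: Carleman estimates for parabolic operators \cite{Miz}, testing against exponential solutions of the adjoint equation as in the Lax--Mizohata theorem, and the use of Baire category to prove nonexistence \cite{Lewy}. General instability results for nonlinear non-hyperbolic systems can be found in \cite{LMX,Met,Mor}.

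\section{Smooth solutions and Gevrey classes}\label{s:2}

Define
\begin{equation}\label{Phi}
\Phi(t,x)\doteq\bigl(t,\,x+t\bfw(x)\bigr),\qquad
\phi(t,x)\doteq\det\bigl(I+tD\bfw(x)\bigr),\qquad V(x)\doteq\bigl(1,\bfw(x)\bigr).
\end{equation}
Until it suffers a collision, the particle starting from $x$ is at the space-time point $\Phi(t,x)$. There the gas has velocity $\bfw(x)$ and density $\bar\rho(x)/\phi(t,x)$.

We write $|D^ju|=\max_{|\alpha|=j}|\partial^\alpha u|$. A function belongs to $\G^s$, $1\le s<\infty$, if locally $|D^ju|\le C^{j+1}j!^s$ for all $j$. Thus $\G^1$ is the analytic class. Each $\G^s$ is stable under products, differentiation, composition, and division by a coordinate when the quotient is smooth. The inverse and implicit function theorems hold in $\G^s$ \cite{Kom}. In these operations the new constants are controlled by the old ones and by a lower bound on the relevant Jacobian. We need the following standard quantitative statement.

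\begin{lemma}\label{l:alg}
Given a weight $0<\gamma\le1$ on a domain, set $\|u\|=\sum_{j\ge0}j!^{-s}\sup\gamma^j|D^ju|$. Then
\[
\|uv\|\le\|u\|\,\|v\|,\qquad\quad
\|F\circ u\|\le\sum_{l\ge0}\frac{M_l}{l!^s}\,\|u\|^l,
\]
where $M_l$ bounds the norm of the $l$-th differential of $F$ on the range of $u$.
\end{lemma}

\pf{} The first bound follows from Leibniz' rule. For $j\geq 1$, Fa\`a di Bruno's formula gives
\[
|D^j(F\circ u)|\le\sum_{l\ge1}M_l\sum_{j_1+\dots+j_l=j,\ j_i\ge1}\frac{j!}{l!\,j_1!\cdots j_l!}\prod_i|D^{j_i}u|.
\]
The fraction is at least 1, so it can be replaced by its $s$-th power. Now multiply by $\gamma^jj!^{-s}$ and sum. \qed

We call $\|\cdot\|_s$ this norm on the whole space, with $\gamma=1$. For $1<s<\infty$ our space of initial data is
\[
\X^s\doteq\Big\{(\bar\rho,\bfw)\,;\ \ \|\bar\rho\|_s+\|\bfw\|_s<\infty,\ \ \inf\bar\rho>0,\ \ \lim_{|x|\to\infty}D\bfw(x)=0\Big\}.
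\]
For $s=\infty$ we ask instead that every derivative be bounded, and use the corresponding Fr\'echet topology. In all cases $\X^s$ is a Baire space. Analytic data are dense in it, because convolutions with Gaussians converge: each derivative converges uniformly, and the series defining $\|\cdot\|_s$ is dominated.

\section{Evolution of a singular surface}\label{s:3}

Let $t\mapsto y(t,\xi)$, $\xi\in\R^{d-1}$, be the trajectories of the particles on the surface. Let $\bfv=y_t$ be their velocity and $\eta(t,\xi)\,d\xi$ their mass. Call $\rho^\pm$ and $V^\pm=(1,\bfv^\pm)$ the density and the space-time velocity of the gas on the two sides. With a suitable orientation, the balance of mass and momentum reads \cite{AR,BCH}
\begin{equation}\label{RH}
\partial_t\bigl(\eta,\ \eta\bfv\bigr)=\sum_\pm\mp\,\rho^\pm\det\bigl(\bfv^\pm-\bfv,\ D_\xi y\bigr)\,V^\pm .
\end{equation}
Along each trajectory we use the parameter $\sigma$ defined by $dt=\eta\,d\sigma$, and we set $Y(\sigma,\xi)=(t,y)$. Then $Y_\sigma=(\eta,\eta\bfv)$, and (\ref{RH}) becomes
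\begin{equation}\label{sheet}
Y_{\sigma\sigma}=m^+V^++m^-V^-,\qquad\quad
m^\pm\doteq\mp\,\rho^\pm\det\bigl(Y_\sigma,\,V^\pm,\,D_\xi Y\bigr),
\end{equation}
with $\rho^\pm,V^\pm$ evaluated at $Y$. If the two flows are given by (\ref{Phi}), with $Y=\Phi(t,X^\pm)$, then $V^\pm=\partial_t\Phi$ and the chain rule gives
\begin{equation}\label{mJ}
m^\pm=\pm\,\bar\rho(X^\pm)\det D_{(\sigma,\xi)}X^\pm .
\end{equation}
A solution is {\it admissible} if $m^+$ and $m^-$ have a positive lower bound, so that the surface absorbs gas from both sides. We prescribe
\begin{equation}\label{icY}
Y(0,\xi)=Y_0(\xi),\qquad Y_\sigma(0,\xi)=P_0(\xi)=\eta_0(\xi)\bigl(1,\bfv_0(\xi)\bigr).
\end{equation}
A {\it Lipschitz solution} is a Lipschitz map on a set
\[
Q_\delta\doteq[0,\delta]\times\{|\xi|\le\delta\}
\]
which satisfies (\ref{sheet}), (\ref{icY}), integrated twice in $\sigma$, for a.e.~$\xi$. Every solution of (\ref{RH}) with $y$ and $\eta>0$ Lipschitz continuous yields one. Our assumptions are as follows.
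\begin{itemize}
\item[{\bf (A1)}] {\it The functions $Y_0,\eta_0,\bfv_0$ are of class $\G^s$ near $\xi=0$, and $\eta_0(0)>0$.}
\item[{\bf (A2)}] {\it The functions $\rho^\pm,\bfv^\pm$ are of class $\G^s$ near $Y_0(0)$.}
\end{itemize}

\begin{theorem}\label{t:31}
Let $d\ge2$ and $1\le s\le2$. If {\bf (A1)--(A2)} hold, the problem (\ref{sheet}), (\ref{icY}) has a unique local solution of class $\G^s$.
\end{theorem}

We deduce this from a lemma which will be used again in Section~\ref{s:4}. From now on,
\[
\theta\doteq\sigma\,\partial_\sigma .
\]

\begin{lemma}\label{l:fuchs}
Let $1\le s\le2$. Let $F(\sigma,\xi,U,\dot U,R)$ be of class $\G^s$ near $p_*=(0,0,U_*,0,0)$, with $F(p_*)=0$. Set $L(\theta)=\theta^2I-\theta F_{\dot U}(p_*)-F_U(p_*)$, and assume that all roots of the polynomial $\det L$ have negative real part. Then
\begin{equation}\label{fuchs}
\theta^2U=F\bigl(\sigma,\xi,U,\theta U,\sigma^2D_\xi U\bigr),\qquad U(0,0)=U_*,
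\end{equation}
has a solution of class $\G^s$ near the origin. It is locally unique, also among $\G^s$ solutions defined only for $\sigma\ge0$.
\end{lemma}

\pf{} {\bf 1.} We may take $U_*=0$. Let the matrix $H(r)$ solve $L(d/dr)H=0$, $H(0)=0$, $H'(0)=I$. For some $a>0$ and all $r\ge0$ we have $|H|\le Cre^{-ar}$ and $|H'|\le Ce^{-ar}$. On smooth functions, the inverse of $L(\theta)$ is
\[
\K f(\sigma,\xi)=\int_0^\infty H(r)\,f(e^{-r}\sigma,\xi)\,dr ,
\]
and $\theta\K f$ is given by the same formula with $H'$ in place of $H$. Let $\mathcal B$ be the Banach algebra of Lemma~\ref{l:alg} on $[-1,1]^d$, with weight $\gamma=e^{-|\sigma|}$. The operators $\K$ and $\theta\K$ are bounded on $\mathcal B$.

\step2 We claim that $\sigma^2D_\xi\K$ is bounded as well. Put $f_j=\sup e^{-j|\sigma|}|D^jf|$. If $\partial^\alpha$ has order $j$ and contains $m$ derivatives in $\sigma$, then
\[
e^{-j|\sigma|}|\partial^\alpha\K f|\le Cf_j\int_0^\infty re^{-(a+m)r}e^{-j|\sigma|(1-e^{-r})}\,dr\le\frac{Cf_j}{(1+m+j|\sigma|)^2}\,.
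\]
To see the last inequality, split the integral at $r=1$. Leibniz' rule writes $\partial^\alpha(\sigma^2\partial_{\xi_i}\K f)$ as a sum of derivatives of $\K f$ of orders $j+1$, $j$, $j-1$, with coefficients $\sigma^2$, $2m\sigma$, $m(m-1)$. Hence, with $f_{-1}=0$,
\[
e^{-j|\sigma|}\bigl|\partial^\alpha(\sigma^2\partial_{\xi_i}\K f)\bigr|\le C\Big(\frac{f_{j+1}}{(j+1)^2}+f_j+f_{j-1}\Big).
\]
Since $s\le2$, we have $j!^s(j+1)^2\ge(j+1)!^s$, and the claim follows.

\step3 Write $U(\ve\sigma,\ve\xi)=\K f(\sigma,\xi)$ and $N=F-F_U(p_*)U-F_{\dot U}(p_*)\dot U$. The equation becomes
\[
f=N\bigl(\ve\sigma,\ \ve\xi,\ \K f,\ \theta\K f,\ \ve\sigma^2D_\xi\K f\bigr).
\]
Apply Lemma~\ref{l:alg} to $N$ and to its derivatives of order at most two. By Taylor's formula, the right hand side is a $\C^1$ function of $(\ve,f)$ near $(0,0)$, in the norm of $\mathcal B$. It vanishes at $(0,0)$, together with its differential in $f$. The implicit function theorem yields a unique small solution for each small $\ve$. Evaluating the equation at $(\sigma,\xi)=(0,0)$ gives $f(0,0)=0$.

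Conversely, if $U$ is any $\G^s$ solution, then $(L(\theta)U)(\ve\sigma,\ve\xi)\to0$ in $\mathcal B$ as $\ve\to0$. This proves uniqueness. The same argument works on the half cube $\sigma\ge0$. \qed

\pf{ of Theorem~\ref{t:31}} Set $Y=Y_0+\sigma P_0+\sigma^2U$. Then
\[
Y_\sigma=P_0+\sigma(\theta+2)U,\qquad D_\xi Y=DY_0+\sigma DP_0+\sigma^2D_\xi U,\qquad Y_{\sigma\sigma}=(\theta+1)(\theta+2)U .
\]
Thus (\ref{sheet}) has the form (\ref{fuchs}), with $L(\theta)=(\theta+1)(\theta+2)I$. Here $2U_*$ is the initial value of $m^+V^++m^-V^-$ at $\xi=0$. \qed

\begin{remark}{\rm
The manifold $Y_0$ need not lie in a time slice. Theorem~\ref{t:31} therefore also applies to the surface produced by the merging of two singular surfaces, as in \cite[Section~4]{BCH}. One takes for $Y_0$ their intersection in space-time, and for $P_0$ the sum of their densities of mass and momentum with respect to $d\xi$.}
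\end{remark}

\begin{remark}{\rm
The class $\G^2$ cannot be enlarged at all. Take $\rho^\pm=1$, $\bfv^\pm=\mp\bfe_1$, and
\[
Y_0=(0,0,\xi),\qquad\eta_0=1,\qquad\bfv_0=h(\xi_1)\,\bfe_1+\bfe_2,
\]
where $h$ is continuous and $|h|<1$. Then {\it a local Lipschitz solution exists if and only if $h\in\G^2$ near the origin.} Sufficiency follows from Theorem~\ref{t:31}. Conversely, any solution has $(y_2,\dots,y_d)=(\xi_1+\sigma,\xi_2,\dots,\xi_{d-1})$. Hence $m^\pm=(\partial_\sigma-\partial_{\xi_1})(t\pm y_1)$, and $u=e^{\sigma+\xi_1/2}y_1$ satisfies
\[
u_{\sigma\sigma}=2u_{\xi_1},\qquad u(0,\xi)=0,\qquad u_\sigma(0,\xi)=e^{\xi_1/2}h(\xi_1).
\]
The odd extension of $u$ solves the heat equation in a full neighborhood of $(\sigma,\xi_1)=(0,0)$. All solutions of the heat equation are of class $\G^2$ \cite{Gev}, so $h\in\G^2$.}
\end{remark}

\section{Generic singularity formation}\label{s:4}

In this section $\bar\rho>0$ and $\bfw$ are smooth, $\bfw$ is bounded, and $D\bfw$ vanishes at infinity.

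\subsection{The first blow up.}
We consider two conditions on the initial velocity. The second is needed only in Section~\ref{s:5}.
\begin{itemize}
\item[{\bf (A3)}] {\it For some $t_0>0$, the function $\phi$ has a single zero $(t_0,x_0)$ in $[0,t_0]\times\R^d$. At this point $\phi_t<0$ and $D_x^2\phi$ is positive definite.}
\item[{\bf (A4)}] {\it If $\bfe$ spans the kernel of $I+t_0D\bfw(x_0)$, then $D^2\bfw(x_0)(\bfe,\bfe)\ne0$.}
\end{itemize}
Note that $\phi_t\ne0$ means that $-1/t_0$ is a simple eigenvalue of $D\bfw(x_0)$. For $d=2,3$, the nondegeneracy in {\bf (A3)} was shown to be generic in the $\C^3$ topology in \cite{BCH,CEH}.

\begin{lemma}\label{l:gen}
Let $d\ge2$, $1<s\le\infty$ and $T>0$. The set $\mathcal O^s\subset\X^s$ of data satisfying {\bf (A3)--(A4)} is open. Its union with the open set of data for which $\phi>0$ on $[0,T]\times\R^d$ is dense.
\end{lemma}

\pf{} {\bf 1.} By the implicit function theorem, the solution $(t_0,x_0)$ of $\phi=0$, $\nabla_x\phi=0$ persists under small perturbations of $\bfw$. Near this point $\phi$ remains decreasing in $t$ and strictly convex in $x$. On the rest of the strip it remains positive. This proves openness.

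\step2 Fix a ball outside which $T|D\bfw|<1/2$. Add to $\bfw$ a small polynomial field of degree at most two, multiplied by a Gevrey cutoff equal to 1 on this ball. The transversality theorem \cite{GG} states that, if a smooth family of maps is transversal to a submanifold as a function of variables and parameters together, then so is almost every member. We can therefore assume that, for $t>0$ and $x$ in the ball,
\begin{itemize}
\item[(a)] the map $(t,x)\mapsto I+tD\bfw(x)$ is transversal to each manifold of matrices of fixed rank;
\item[(b)] every simple real eigenvalue $\Lambda(x)$ of $D\bfw(x)$ has only nondegenerate critical points.
\end{itemize}
For (a) the linear fields suffice. For (b), let $\bfl,\bfe$ be left and right eigenvectors at $\bar x$, with $\langle\bfl,\bfe\rangle=1$. The field $\langle\bfl,x-\bar x\rangle\langle\mathbf c,x-\bar x\rangle\bfe$ changes $\nabla\Lambda(\bar x)$ by $\mathbf c+\langle\mathbf c,\bfe\rangle\bfl$, which is an arbitrary vector.

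\step3 Suppose that $\phi$ first vanishes at a time $t_0\le T$, at a point $x_0$ where $I+t_0D\bfw$ has corank $p$. Locally $\phi$ is a nonvanishing multiple of $\det S$, where $S(t,x)$ is a $p\times p$ Schur complement. By (a), $S$ is a submersion. The polynomial $v\mapsto\det(DS\cdot v)$ is, up to a factor, the leading Taylor term of $\phi$. So it has constant sign on the half space of vectors pointing to the past and, being homogeneous, on the opposite half space. On the other hand, it changes sign near every $v$ for which $DS\cdot v$ has rank $p-1$. If $p\ge2$ these vectors do not lie in a hyperplane. Hence $p=1$ and $D\phi\ne0$.

Since $x_0$ minimizes $\phi(t_0,\cdot)$, we conclude that $\phi_t<0$. By (b), $D^2_x\phi$ is positive definite. In particular there are finitely many such points $x_0$. Adding $-\ve\langle\bfl,x-x_0\rangle\bfe$, cut off near one of them, we achieve {\bf (A3)}. Finally, near the new point $x_0$ we add $\ve'\langle\bfl,x-x_0\rangle^2\bfe'$, where $\bfe'\ne0$ and $\langle\bfl,\bfe'\rangle=0$. This changes neither $D\bfw(x_0)$ nor $\nabla\Lambda(x_0)$, and gives {\bf (A4)}. \qed

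\subsection{Birth of a singular surface.}
Assume {\bf (A3)}. We describe the new surface through the initial positions of the particles which it absorbs.

\medskip
\noindent{\bf Definition.} {\it A pancake is a triple of $\C^1$ maps $t:Q_\delta\to\R$, $X^\pm:Q_\delta\to\R^d$ such that
\begin{itemize}
\item[{\rm (P1)}] $X^+=X^-$ for $\sigma=0$, \ $(t,X^\pm)(0,0)=(t_0,x_0)$, \ and $\det DX^+\cdot\det DX^-<0$;
\item[{\rm (P2)}] $\Phi(t,X^+)=\Phi(t,X^-)\doteq Y$;
\item[{\rm (P3)}] $\displaystyle Y_\sigma(\sigma,\xi)=\int_0^\sigma\sum_\pm\bar\rho(X^\pm)\,|\det DX^\pm|\,V(X^\pm)\,d\sigma'$.
\end{itemize}
It is of class $\G^s$ if the three maps are. It is of class $\C^{1,\alpha}$, $0<\alpha\le1$, if the three maps are, and $X^\pm(0,\cdot)\in\C^{2,\alpha}$.}

\medskip
Thus the compound particle $\xi$ is born with zero mass on the {\it edge} $\sigma=0$. At time $t(\sigma,\xi)$ it absorbs the two particles which started from $X^\pm(\sigma,\xi)$. Condition (P3) is the conservation of mass and momentum. The definition is invariant under the exchange of $X^+$ with $X^-$, and under the substitutions
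\[
(\sigma,\xi)\mapsto\bigl(|\det D\psi(\xi)|\,\sigma,\ \psi(\xi)\bigr),
\]
where $\psi$ is a local diffeomorphism fixing the origin. We call these operations {\it relabelings}. The edge will turn out to be a smooth manifold, so the requirement $X^\pm(0,\cdot)\in\C^{2,\alpha}$ only excludes a rough choice of labels.

\begin{theorem}\label{t:41}
Let $d\ge2$ and $1\le s\le2$. Assume {\bf (A3)}, and let $\bar\rho,\bfw$ be of class $\G^s$ near $x_0$. Then there exists a pancake of class $\G^s$, locally unique up to relabeling. For some $\delta>0$ it determines a weak solution of (\ref{SP})--(\ref{ic}) for $0\le t<t_0+\delta$. In this solution each particle moves freely until it is absorbed by the singular surface, and no other collisions occur.
\end{theorem}

\pf{} {\bf 1.} By a Galilean transformation and a linear change of coordinates, we arrange that
\[
x_0=0,\qquad\bfw(0)=0,\qquad I+t_0D\bfw(0)=\operatorname{diag}(0,M),\qquad\det M>0 .
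\]
Write $x=(x_1,x')$ and $\bfw=(w_1,\bfw')$. Near $(t_0,0)$ we replace $(t,x)$ by the coordinates
\[
z=x_1,\qquad q=(t,y')=\bigl(t,\ x'+t\bfw'(x)\bigr).
\]
Then $\Phi=(t,g(z,q),y')$ for a scalar function $g$, and $\phi=g_z\Delta$, where $\Delta=\det(I+tD_{x'}\bfw')>0$. By {\bf (A3)}, at the base point we have $g_z=g_{zz}=0$, $g_{zzz}>0$ and $g_{zt}<0$. Hence $\{g_z=g_{zz}=0\}$ is a manifold, the {\it cusp manifold}, of the form
\[
z=z^\sharp(\xi),\qquad q=q^\sharp(\xi)=\bigl(t^\sharp(\xi),\xi\bigr).
\]
Call $x^\sharp(\xi)$ and $Y^\sharp(\xi)$ the values of $x$ and $\Phi$ on it. Along this manifold we define the matrix $\bfE(\xi)$ with columns
\[
E_0=V,\qquad E_1=V_z,\qquad E_{1+i}=Y^\sharp_{\xi_i}\quad(1\le i\le d-1),
\]
and the covector $\ell=dy_1-g_q\cdot dq$. Let $\pi(t,y_1,y')=(t,y')$.

On a free trajectory, $z$ and $V$ are constant and $\dot q=\pi V$. Therefore
\begin{equation}\label{traj}
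w_1=g_q\cdot\pi V,\qquad V_q\cdot\pi V=0 .
\end{equation}
It follows that $\ell(E_j)=0$ for $j\ne1$, while $\ell(E_1)=g_{zq}\cdot\pi V\doteq-\beta(\xi)<0$. The vectors $\pi E_j$, $j\ne1$, form a positively oriented basis of $\R^d$, and
\[
\det\bfE=-\beta\det(\pi E_0,\pi E_2,\dots,\pi E_d)=-\beta\,\Delta\det(x_z,D_\xi x^\sharp)<0 .
\]
The second equality holds because the change of coordinates has Jacobian $\Delta$. On the cusp manifold we set
\begin{equation}\label{cmu}
c=\frac{g_{zzz}}{6\beta}>0,\qquad\quad\mu=\frac{\bar\rho\,|\det\bfE|}{\beta\Delta}=\bar\rho\det(x_z,D_\xi x^\sharp)>0 ,
\end{equation}
and we call $\kappa\in\R^{d-1}$ the vector formed by the last $d-1$ components of $\frac12\bfE^{-1}V_{zz}$.

\step2 Let $\Gamma=\operatorname{diag}(2,3,4,\dots,4)$. We introduce the unknown $U=(U_0,U_1,U')\in\R\times\R\times\R^{d-1}$ by
\begin{equation}\label{ans}
Y=Y^\sharp(\xi)+\bfE(\xi)\,\sigma^\Gamma U .
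\end{equation}
The point with coordinates $z=z^\sharp+\sigma\zeta$, $q=\pi Y$ is a preimage of $Y=(t,y_1,y')$ when $g(z,q)=y_1$. Taylor's formula gives
\[
\Theta(\sigma,\xi,\zeta,U)\doteq\frac{g(z,q)-y_1}{\beta\sigma^3}=c\,\zeta^3-U_0\zeta+U_1+O(\sigma).
\]
By (\ref{traj}), it also gives $V=E_0+\sigma\zeta E_1+\frac12\sigma^2\zeta^2V_{zz}+O(\sigma^3)$, so that
\begin{equation}\label{Vhat}
\widehat V\doteq\sigma^{2-\Gamma}\bfE^{-1}V=(1,\ \zeta,\ \kappa\zeta^2)+O(\sigma).
\end{equation}
Both $\Theta$ and $\widehat V$ are $\G^s$ functions of $(\sigma,\xi,\zeta,U)$, for $\sigma$ of either sign. Define
\begin{equation}\label{Ustar}
\zeta_*(\xi)=\mu/c,\qquad\quad U_*(\xi)=\bigl(\mu\zeta_*,\ 0,\ \mu\kappa\zeta_*^3/6\bigr).
\end{equation}
For $(\sigma,\xi,U)$ near $(0,0,U_*(0))$, the equation $\Theta=0$ has simple roots $\zeta^\pm(\sigma,\xi,U)$ near $\pm\zeta_*$, with $\Theta_\zeta>0$. They define two preimages $z^\pm$, or $X^\pm$ in the original coordinates. We use these for the two flows in (\ref{sheet}). Their densities are $\rho^\pm=\bar\rho/(\Delta\beta\sigma^2\Theta_\zeta)$.

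Differentiating (\ref{ans}) we find $Y_\sigma=\bfE\sigma^{\Gamma-1}P$ and $Y_{\xi_i}=\bfE\sigma^{\Gamma-4}R_i$, where
\begin{equation}\label{PR}
P=(\theta+\Gamma)U,\qquad R_i=e_{1+i}+\sigma^{4-\Gamma}\bfE^{-1}\bfE_{\xi_i}\sigma^\Gamma U+\sigma^4U_{\xi_i}.
\end{equation}
Here $e_0,\dots,e_d$ is the standard basis. The middle term in $R_i$ is a polynomial in $\sigma$ divisible by $\sigma^2$. Since
\[
\det(Y_\sigma,V^\pm,D_\xi Y)=\sigma^2\det\bfE\cdot\det(P,\widehat V^\pm,R_1,\dots,R_{d-1}),
\]
the singular factors in (\ref{sheet}) cancel. We obtain
\begin{equation}\label{FS}
(\theta+\Gamma-1)(\theta+\Gamma)U=\sum_\pm m^\pm\widehat V^\pm,\qquad
m^\pm=\pm\,\hat\rho^\pm\det(P,\widehat V^\pm,R_1,\dots,R_{d-1}),
\end{equation}
where $\hat\rho^\pm=\bar\rho\,|\det\bfE|/(\Delta\beta\Theta_\zeta)$ are positive $\G^s$ functions of $(\sigma,\xi,U)$. This system has the form (\ref{fuchs}).

\step3 To find the matrix $L$, set $\sigma=0$ in the coefficients, keeping $U$ and $\theta U$ as variables. Then
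\begin{equation}\label{cubic}
c(\zeta^\pm)^3-U_0\zeta^\pm+U_1=0,\qquad
m^\pm=\pm\mu\,\frac{\zeta^\pm P_0-P_1}{3c(\zeta^\pm)^2-U_0}=\pm\mu(\theta+1)\zeta^\pm ,
\end{equation}
where $P_0,P_1$ are the first two components of $P$. The last equality follows by applying $\theta+3$ to the cubic equation. Write $[\zeta^j]=(\zeta^+)^j-(\zeta^-)^j$. The system reduces to
\begin{equation}\label{frozen}
\left\{\begin{array}{rl}
(\theta+1)(\theta+2)U_0&=~\mu\,(\theta+1)[\zeta],\\[1mm]
(\theta+2)(\theta+3)U_1&=~\frac12\mu\,(\theta+2)[\zeta^2],\\[1mm]
(\theta+3)(\theta+4)U'&=~\frac13\mu\kappa\,(\theta+3)[\zeta^3].
\end{array}\right.
\end{equation}
Consider any constant solution, where $\zeta^-<0<\zeta^+$ are roots of the cubic. The first two equations give $U_0>0$ and $3U_1=U_0(\zeta^++\zeta^-)$. The cubic gives $U_1=c\,\zeta^+\zeta^-(\zeta^++\zeta^-)$. Hence $\zeta^++\zeta^-=0$. It follows that $U=U_*$, $\zeta^\pm=\pm\zeta_*$ is the only such solution.

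At this solution the linearized cubic reads $2\mu\zeta_*\,\delta\zeta^\pm=\pm\zeta_*\delta U_0-\delta U_1$. The linearization of (\ref{frozen}) is therefore
\begin{equation}\label{L}
L(\theta,\xi)=\begin{pmatrix}(\theta+1)^2&0&0\\ 0&(\theta+2)(\theta+4)&0\\ -(\theta+3)\kappa\zeta_*^2&0&(\theta+3)(\theta+4)I\end{pmatrix}.
\end{equation}
All roots of $\det L$ are negative. Lemma~\ref{l:fuchs} thus provides a $\G^s$ solution of (\ref{FS}), and $U(0,\xi)=U_*(\xi)$.

\step4 The substitution $(\sigma,\zeta,U_1)\mapsto(-\sigma,-\zeta,-U_1)$ leaves $Y$ and $z$ unchanged. It exchanges the two preimages and reverses $Y_\sigma$, so it preserves (\ref{sheet}). By uniqueness, $Y$ is even in $\sigma$ and $X^-(\sigma,\xi)=X^+(-\sigma,\xi)$. At $\sigma=0$ we have $X^+_\sigma=\zeta_*x_z$, hence $\bar\rho\det DX^+=\mu\zeta_*>0$. Together with (\ref{sheet})--(\ref{mJ}), this proves (P1)--(P3).

In particular $X^+$ is a local diffeomorphism. Let $h=t\circ(X^+)^{-1}$ be the time at which a particle is absorbed, extended by $+\infty$ outside a small neighborhood of $x_0$. Differentiating $\phi(t^\sharp,x^\sharp)=0$ twice, we see that $t^\sharp$ has a nondegenerate minimum at $\xi=0$. Since $t=t^\sharp+\sigma^2U_0+O(\sigma^4)$, the function $h$ has a nondegenerate minimum $t_0$ at $x_0$.

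Let each particle $x$ move freely for $t<h(x)$, and place the mass $t_\sigma\,d\xi$ on the surface $Y$. Let $\varphi$ be a test function supported in $\{t<t_0+\delta\}$, with $\delta$ small. Integrating by parts and using (P3), we find
\[
\int\bar\rho\,V\int_0^{h(x)}\partial_t(\varphi\circ\Phi)\,dt\,dx+\iint_{\sigma>0}Y_\sigma\,\partial_\sigma(\varphi\circ Y)\,d\sigma d\xi=-\int\bar\rho\,V\,\varphi(0,x)\,dx .
\]
This is the weak form of (\ref{SP})--(\ref{ic}), provided that the velocity is single valued.

\step5 It remains to exclude other collisions. For $t<t_0$ the map $x\mapsto x+t\bfw(x)$ is a proper local diffeomorphism of $\R^d$, hence injective. It is injective also for $t=t_0$. Indeed, of two points with the same image one would be regular, and the coincidence would persist for slightly smaller $t$. By compactness, for $\delta$ small we need only consider particles starting near $x_0$.

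The map $\pi Y$ is smooth and even in $\sigma$. It is thus a $\C^1$ function of $(\sigma^2,\xi)$, whose differential at the origin has the independent columns $U_0\pi E_0,\pi E_2,\dots,\pi E_d$. Locally, it maps $\{\sigma\ge0\}$ bijectively onto $\{t\ge t^\sharp(y')\}$. In particular the surface has no self-intersections.

Now fix $q=(t,y')$. The function $g_z(\cdot,q)$ is strictly convex. If $t\le t^\sharp(y')$, then $g_{zt}<0$ implies that $g_z>0$ except on the cusp manifold, so $g(\cdot,q)$ is injective. If $t>t^\sharp(y')$, the strictly convex function $z\mapsto h(x(z,q))-t$ vanishes at $z^-<z^+$. The free particles are therefore those with $z\notin[z^-,z^+]$. On this interval $g_z$ has zero mean, and it is positive at the endpoints. Hence $g_z>0$ outside it. Since $g(z^-,q)=g(z^+,q)$, the free particles occupy distinct points, none of them on the surface.

Finally, uniqueness follows from Lemma~\ref{l:fuchs} and the next lemma. \qed

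\begin{lemma}\label{l:edge}
Assume {\bf (A3)}. After a relabeling, every pancake of class $\C^{1,\alpha}$ has the form (\ref{ans}) near the origin, where $U$ solves (\ref{FS}) and
\begin{equation}\label{rate}
|U-U_*(\xi)|+|\theta U|+|\sigma^4D_\xi U|\le C\sigma^\alpha .
\end{equation}
If the data and the pancake are of class $\G^s$, so is $U$. The neighborhood and the bounds depend only on $\bfw$, $\delta$, $\alpha$, the norms of $\bar\rho$ and of the pancake, and lower bounds for $\bar\rho$ and $|\det DX^\pm|$.
\end{lemma}

\pf{} {\bf 1.} Let $z^\pm$ be the first components of $X^\pm$, and $\zeta_0^\pm=z^\pm_\sigma(0,\xi)$. By (P3), $Y_\sigma=O(\sigma)$. Hence $X^\pm_\sigma=\zeta_0^\pm x_z$ on the edge, and (P1) gives $\zeta_0^+\zeta_0^-<0$.

Let $\ell=dy_1-g_q\cdot dq$, evaluated at the edge point with label $\xi$. By (\ref{traj}) we have $\ell(V^\pm)=O(\sigma)$, so $\ell\bigl(Y-Y(0,\xi)\bigr)=O(\sigma^3)$. On the other hand, with $\delta z=z^+-z^+(0,\xi)$, Taylor's formula gives
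\[
\ell\bigl(Y-Y(0,\xi)\bigr)=g_z\,\delta z+\tfrac12g_{zz}\,(\delta z)^2+O(\sigma^3).
\]
Thus $g_z=g_{zz}=0$ on the edge. After a relabeling, which preserves the regularity, we have $X^\pm(0,\xi)=x^\sharp(\xi)$ and $\zeta_0^-<0<\zeta_0^+$.

\step2 By (\ref{cmu}), $\bar\rho\det DX^\pm=\mu\zeta_0^\pm+O(\sigma^\alpha)$. Moreover $(z^\pm-z^\sharp)/\sigma=\zeta_0^\pm+O(\sigma^\alpha)$, and (P3) shows that $q-q^\sharp=O(\sigma^2)\,\pi E_0+O(\sigma^3)$. Hence the expansion (\ref{Vhat}) applies, and
\[
\sigma^{2-\Gamma}\bfE^{-1}Y_{\sigma\sigma}=\mu\bigl([\zeta_0],\ [\zeta_0^2],\ \kappa[\zeta_0^3]\bigr)+O(\sigma^\alpha).
\]
Integrating twice, we see that $\theta U=O(\sigma^\alpha)$ and that $U$ converges at the rate $\sigma^\alpha$ as $\sigma\to0$. Its limit is a constant solution of (\ref{frozen}), and by (P2) the numbers $\zeta_0^\pm$ are roots of the cubic. By step 3 above, the limit is $U_*$ and $\zeta_0^\pm=\pm\zeta_*$. So $X^\pm$ are the preimages used in (\ref{FS}), and this system follows from (P3) and (\ref{mJ}).

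Since $Y_{\xi_i}=E_{1+i}+O(\sigma^\alpha)$, we have $R_i=e_{1+i}+O(\sigma^\alpha)$, and (\ref{PR}) completes the proof of (\ref{rate}). In the Gevrey case, $U$ is a bounded quotient of $\G^s$ functions by powers of $\sigma$, hence of class $\G^s$. \qed

\section{Generic nonexistence beyond the threshold}\label{s:5}

A subset of a Baire space is {\it residual} if it contains a countable intersection of open dense sets. Recall the set $\mathcal O^s$ from Lemma~\ref{l:gen}.

\begin{theorem}\label{t:51}
Let $d\ge2$ and $2<s\le\infty$. For all data in a residual subset of $\mathcal O^s$, the following holds.
\begin{itemize}
\item[(i)] If $s<\infty$, there is no pancake of class $\G^s$.
\item[(ii)] If $d=2$, there is no pancake of class $\C^{1,\alpha}$, for any $\alpha>0$.
\end{itemize}
\end{theorem}

For the evolution problem we take $Y_0=(0,y_0)$, and let $\rho^\pm,\bfv^\pm$ be the smooth solutions of (\ref{SP}) with initial data $\bar\rho^\pm,\bfw^\pm$. Call $\mathcal Y^s$ the set of all $(y_0,\eta_0,\bfv_0,\bar\rho^\pm,\bfw^\pm)$ with finite norms $\|\cdot\|_s$, such that $\eta_0,\rho^\pm,m^\pm$ are positive at $\sigma=0$, $\xi=0$. For $s=\infty$ we again use bounded derivatives.

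\begin{theorem}\label{t:52}
Let $d\ge2$ and $2<s\le\infty$. For all data in a residual subset of $\mathcal Y^s$, the following holds.
\begin{itemize}
\item[(i)] If $s<\infty$, the problem (\ref{sheet}), (\ref{icY}) has no solution of class $\G^s$ on any set $Q_\delta$.
\item[(ii)] If $d=2$, it has no admissible Lipschitz solution on any set $Q_\delta$.
\end{itemize}
\end{theorem}

\subsection{Two linear estimates.}
Here functions depend on $(r,\xi)\in\R\times\R^{d-1}$, and $\nabla=\nabla_\xi$. Unless otherwise stated, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ now refer to $L^2(dr\,d\xi)$.

\begin{lemma}\label{l:carl}
For a smooth vector field $b(r,\xi)$, let $B=e^{2r}(b\cdot\nabla+\frac12\dv b)$. Define $B'$ in the same way, with $b_r$ in place of $b$. If $\lambda\ge1$, and $u$ has compact support with $u_{rr},\nabla u\in L^2$, then
\begin{equation}\label{carl}
\lambda^{1/2}\bigl(\lambda\|u\|+\|u_r\|\bigr)\le C\bigl\|(\partial_r+\lambda)^2u-Bu\bigr\|+C\lambda^{-1/2}\|B'u\|,
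\end{equation}
with an absolute constant $C$.
\end{lemma}

\pf{} We may assume that $u$ is smooth and real. Let $S=\partial_r^2+\lambda^2$ and $A=2\lambda\partial_r-B$. Since $B$ is skew-symmetric,
\[
2\langle Su,Au\rangle=2\langle u_r,(2B+B')u\rangle=8\lambda\|u_r\|^2-4\langle u_r,Au\rangle+2\langle u_r,B'u\rangle .
\]
Hence $\|(S+A)u\|^2\ge\|Su\|^2+3\lambda\|u_r\|^2-\lambda^{-1}\|B'u\|^2$. Moreover, the identity $\lambda^2\|u\|^2=\langle Su,u\rangle+\|u_r\|^2$ implies $\lambda^2\|u\|^2\le\lambda^{-2}\|Su\|^2+2\|u_r\|^2$. \qed

In the plane, the next lemma will show that two solutions agree to infinite order at $\sigma=0$, even if one of them has little regularity.

\begin{lemma}\label{l:flat}
Let $W(r,\xi)\in\R^3$ be defined for $r<r_0$ and $\xi$ in an open interval, with $W_{rr},W_\xi$ locally bounded. Let $J=\operatorname{diag}(1,-1,0)$, and let $L(\theta,\xi)=\theta^2I+\theta M_1(\xi)+M_0(\xi)$ have continuous coefficients. Assume that, for some $a\in\R$ and $\delta>0$,
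\[
|W|+|W_r|\le Ce^{ar},\qquad
\bigl|L(\partial_r,\xi)W-e^{2r}JW_\xi\bigr|\le Ce^{\delta r}\bigl(|W|+|W_r|\bigr).
\]
Assume also that the roots of $\det L$ and of the entry $L_{33}$ have real part less than $a$. Then for every $\lambda>0$ the function $e^{-\lambda r}(|W|+|W_r|)$ is square integrable on $\{r<r_0\}$, locally in $\xi$.
\end{lemma}

\pf{} {\bf 1.} Fix $\xi_0$. Multiplying $W$ by an exponential, we can assume that $a>0$ and that at $\xi_0$ all the roots have negative real part. Fix $\lambda>a$. In this proof $\|\cdot\|$ is the $L^2$ norm with weight $e^{-p(r)}$, where $a/2\le p'\le\lambda$, and $\|w\|_1=\|w\|+\|w_r\|$. We claim that, for $w$ with compact support,
\begin{equation}\label{model}
\|w\|_1\le C\|G\|,\qquad G\doteq L(\partial_r,\xi_0)w-e^{2r}Jw_\xi,
\end{equation}
with $C$ independent of $p$.

\step2 Take the Fourier transform in $\xi$ and fix a frequency $k\ne0$. Define $r_1$ by $|k|e^{2r_1}=\Lambda$, where $\Lambda$ is a large constant. Since $p'\ge a/2$, the operator $\int_{-\infty}^r$ is bounded in our norm. The forward fundamental solutions of $L$ and $L_{33}$ are bounded, together with their derivatives.

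For $r\le r_1+1$, Gronwall's lemma gives $|w|+|w_r|\le C_\Lambda\int_{-\infty}^r|G|$. This half line therefore contributes at most $C_\Lambda\|G\|$ to $\|w\|_1$. The third equation does not contain $k$, and gives
\[
\|w_3\|_1\le C\bigl(\|G\|+\|w_1\|_1+\|w_2\|_1\bigr)
\]
with $C$ independent of $\Lambda$. Next, let $v$ be the product of $w_1$ or $w_2$ with a cutoff which increases from 0 to 1 on $[r_1,r_1+1]$. Then $\|v_{rr}\mp ike^{2r}v\|\le C(\|G\|+\|w\|_1)$. Multiplying by $e^{-2p}\bar v$, integrating, and taking real and imaginary parts, we get
\[
\|v_r\|^2+\Lambda\|v\|^2\le C\bigl(\|G\|+\|w\|_1\bigr)\|v\| .
\]
Altogether, $\|w\|_1\le C_\Lambda\|G\|+C\Lambda^{-1/2}\|w\|_1$. For $\Lambda$ large this proves (\ref{model}).

\step3 Take $p=\max\{\lambda r,\ ar/2-n\}$ and $w=\chi(\xi)^N\chi_0(r)W$, with $N>\lambda$. Here $\chi$ is a cutoff near $\xi_0$, and $\chi_0$ is a cutoff near $r=-\infty$. Since $\|w\|_1<\infty$, the bound (\ref{model}) extends to this $w$. By Young's inequality, the commutator with $\chi^N$ is bounded by
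\[
Ce^{2r}\chi^{N-1}\chi_0|W|\le Ce^r\bigl(\chi^N+e^{Nr}\bigr)\chi_0|W| .
\]
Hence $\|G\|\le\ve\|w\|_1+C$, uniformly in $n$, where $\ve$ is as small as we please if the cutoffs have small support. Thus $\|w\|_1\le C$. Letting $n\to\infty$ gives the result near $\xi_0$. \qed

\subsection{Perturbations which destroy the solution.}

\pf{ of Theorem~\ref{t:51}} {\bf 1.} It suffices to prove (ii) for $d=2$ and (i) for $d\ge3$. Let $\mathcal F_n\subset\mathcal O^s$ be the set of data having a pancake on $Q_{1/n}$ with $|\det DX^\pm|\ge1/n$ and with the following bounds. If $d=2$, its norms in the class $\C^{1,\alpha}$, $\alpha=1/n$, are at most $n$. If $d\ge3$, then $|D^j(t,X^\pm)|\le n^{j+1}j!^s$ for all $j$. By Ascoli's theorem $\mathcal F_n$ is relatively closed. We must show that it has empty interior.

If not, its interior contains analytic data $(\bar\rho,\bfw)$. Let $U$ be the analytic solution of (\ref{FS}) for these data. We shall construct densities converging to $\bar\rho$, indexed by a large integer $\lambda$, for which the data do not lie in $\mathcal F_n$. If $s=\infty$, we perform the construction with $s=3$. We work in a neighborhood of the origin so small that Lemma~\ref{l:edge} applies to all the pancakes in question. This neighborhood and the constants $C$ do not depend on $\lambda$.

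\step2 We first put the principal part of (\ref{FS}) in normal form. On the cusp manifold, $y=x+t\bfw$ satisfies $y_z=y_{zz}=0$. Therefore
\[
tV_z=-(0,x_z),\qquad tV_{zz}=-(0,x_{zz}),\qquad (I+tD\bfw)\,x_{zz}=-tD^2\bfw(x_z,x_z).
\]
By {\bf (A4)}, $x_{zz}\ne0$. The first components of $x_z$ and $x_{zz}$ are 1 and 0. Hence $V,V_z,V_{zz}$ are independent, that is, $\kappa\ne0$. At $\sigma=0$ we have
\begin{equation}\label{three}
P=2\mu\zeta_*\bigl(1,\,0,\,\kappa\zeta_*^2/3\bigr),\qquad\widehat V^\pm=\bigl(1,\,\pm\zeta_*,\,\kappa\zeta_*^2\bigr),
\end{equation}
so these three vectors are independent as well.

Let $A_i(\sigma,\xi)$ be the derivative of the right hand side of (\ref{FS}) with respect to $R_i$, along the solution $U$. Its range lies in the span of $\widehat V^+,\widehat V^-$. Let $\Omega_i$ be the determinant obtained from $\det(P,\widehat V^+,R_1,\dots,R_{d-1})\ne0$ by replacing $R_i$ with $\widehat V^-$. Then $A_i\widehat V^\mp=\hat\rho^\pm\Omega_i\widehat V^\pm$. Consequently
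\[
A_i\mathbf r_\pm=\pm a_i\,\mathbf r_\pm,\qquad
\mathbf r_\pm\doteq\sqrt{\hat\rho^+}\,\widehat V^+\pm\sqrt{\hat\rho^-}\,\widehat V^-,\qquad a_i\doteq\sqrt{\hat\rho^+\hat\rho^-}\,\Omega_i .
\]
By Cramer's rule and the independence of the vectors (\ref{three}), the $a_i$ do not all vanish. Renaming the indices and the two vectors if necessary, we assume $a_1>0$. Complete $\mathbf r_+,\mathbf r_-$ to an analytic basis $\mathbf Q(\sigma,\xi)$ of $\R^{1+d}$. If $d=2$ we choose $P$ as the third vector, so that $\mathbf Q^{-1}A_1\mathbf Q=a_1J$.

Finally, we replace $\sigma$ by a variable $r$, and define a vector field $b$, by
\begin{equation}\label{rdef}
e^r=\int_0^\sigma\sigma'\sqrt{a_1(\sigma',\xi)}\,d\sigma',\qquad\quad b=(a_1,\dots,a_{d-1})/a_1 .
\end{equation}
Then $(e^{r/2},\xi)$ are analytic coordinates. We have $\theta=\gamma\,\partial_r$, where $\gamma=2+O(\sigma)$ is analytic and $\sigma^4a_1=\gamma^2e^{2r}$. Moreover $b_1=1$ and $b_r=O(e^{r/2})$, together with its $\xi$-derivatives.

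\step3 Set $\ve=\min\{1/8,\ (s-2)/10\}$ and
\[
k=\lambda^{s-\ve},\qquad K=\lambda^{s+\ve},\qquad\nu=6(\lambda-1),\qquad\tau=\nu\sqrt{2/k},\qquad\omega=e^r/\tau .
\]
Thus $\tau$ tends to zero like a power of $\lambda$, and
\begin{equation}\label{par}
\tau^2K\le C\lambda^{2+2\ve},\qquad\quad\tau^{1/2}\lambda^{2\ve}\to0 .
\end{equation}
Choose three $\G^2$ cutoffs with values in $[0,1]$. The function $\chi(\xi)$ is supported in a small ball and equals 1 near the origin. The function $\chi_0(\omega)$ equals 1 for $\omega\le1$ and vanishes for $\omega\ge2$. The function $\chi_1(\omega,\xi)$ equals 1 near $(1/6,0)$, and is supported where $1/8\le\omega\le1/4$ and $\chi=1$. All integrals in $\xi$ will be taken over the small ball. Define
\begin{equation}\label{fdef}
\Psi=\bigl(6\omega e^{1-6\omega}\bigr)^{\lambda-1}\cos(k\xi_1+\nu\omega),\qquad\quad f=(2\omega)^\lambda\chi_1\Psi .
\end{equation}
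The function $6\omega e^{1-6\omega}$ has a nondegenerate maximum, equal to 1, at $\omega=1/6$. By Laplace's method,
\begin{equation}\label{lap}
C^{-1}\lambda^{-1/2}\le\langle\chi_1\Psi,\Psi\rangle\le\|\Psi\|^2\le C\lambda^{-1/2}.
\end{equation}

We regard $f$ also as a function of $x=X^+(\sigma,\xi)$, $\sigma>0$, extended by zero to $\R^d$. We claim that $\|f\|_s\to0$. Use the variables $(e^r,\xi)$, which are analytic functions of $x$. On the support of $\chi_1$, the derivatives of order $l$ of $(2\omega)^\lambda\Psi$ are bounded by $2^{-\lambda}(Ck)^l$, because $\lambda/\tau\le k$. Those of $\chi_1$ are bounded by $C(C/\tau)^l\,l!^2$. Lemma~\ref{l:alg} gives
\[
\|f\|_s\le C\,2^{-\lambda}\sum_l\frac{(Ck)^l}{l!^s}\ \sum_l\frac{(C/\tau)^l}{l!^{s-2}}
\le C\,2^{-\lambda}\exp\bigl(Ck^{1/s}+C\tau^{-1/(s-2)}\bigr).
\]
Here $k^{1/s}=o(\lambda)$ and $\tau^{-1/(s-2)}\le\lambda^{1/2}$, which proves the claim.

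\step4 For $\lambda$ large, the data $((1+f)\bar\rho,\bfw)$ therefore lie in $\mathcal F_n$. Let $\widetilde U$ be the function associated with their pancake by Lemma~\ref{l:edge}. Since $f$ vanishes near the hypersurface $x^\sharp$, it satisfies (\ref{rate}) with the same $U_*$. The points $\widetilde X^-$ lie on the side of this hypersurface where $f=0$. So $\widetilde U$ solves (\ref{FS}) with $m^+$ multiplied by $1+f(\widetilde X^+)$.

Let $Z=\widetilde U-U$. Recall that $X^+$ and $\widehat V^+$ are smooth functions of $(\sigma,\xi,U)$, and that $\nabla_xf$ is bounded. The additional term is thus $\widetilde m f\widehat V^++O(|Z|)$. Here $f$ and $\widehat V^+$ are evaluated along the unperturbed solution, and $\widetilde m$ lies between two positive constants. Write $Z=\mathbf QW$, with $W=(W_+,W_-,W_\perp)\in\R\times\R\times\R^{d-1}$. Subtracting the two systems and using step 2, we obtain
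\begin{equation}\label{Weq}
\left\{\begin{array}{rl}
\partial_r^2W_\pm\mp e^{2r}b\cdot\nabla W_\pm&=~\mathfrak m f+O\bigl(|W|+|W_r|+|\nabla W|^2+e^{2r}|\nabla W_\perp|\bigr),\\[1mm]
\partial_r^2W_\perp&=~O\bigl(|W|+|W_r|+|\nabla W|^2\bigr),
\end{array}\right.
\end{equation}
where $C^{-1}\le\mathfrak m\le C$ and $|W|+|W_r|\le C$. If $d=2$, {\it the gradient terms on the right are absent}. Indeed, in this case (\ref{FS}) is affine in $\sigma^4U_\xi$, the function $\sigma^4\widetilde U_\xi$ is bounded, and $\mathbf Q$ diagonalizes $A_1$.

\step5 Define
\[
u=\omega^{-\lambda}\chi^\lambda\chi_0\,W,\qquad\quad\E=\lambda\|u\|+\|u_r\|+\lambda .
\]
We claim that $\E$ is finite. For fixed $\lambda$, the functions $U$ and $\widetilde U$ solve the same system when $\sigma$ is small enough.

Let $d=2$. By (\ref{rate}), Lemma~\ref{l:flat} applies with $a=\delta=\alpha/2$ and with the matrix $\frac14\mathbf Q^{-1}L(2\theta,\xi)\mathbf Q$. Here $L$ is given by (\ref{L}) and $\mathbf Q$ is evaluated at $\sigma=0$. Only the condition on the last diagonal entry needs checking. By (\ref{three}), the row vector $l=(-\kappa\zeta_*^2,0,1)$ annihilates $\widehat V^\pm$, and
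\[
\frac{l\,L(\theta,\xi)P}{l\,P}=\frac32(\theta+1)^2-\frac12(\theta+1)(\theta+3)=\theta(\theta+1).
\]
The roots of that entry are thus $0$ and $-1/2$, which are less than $a$.

Let $d\ge3$. Since $L(j,\xi)$ is invertible for $j\ge1$, the system determines all Taylor coefficients in $\sigma$ from the first one. Hence $W$ vanishes to infinite order at $\sigma=0$. It is also bounded in $\G^s$, uniformly in $\lambda$, as a function of $(e^{r/2},\xi)$. By Taylor's formula,
\begin{equation}\label{flatG}
|\nabla^jW|\le C^{j+N+1}\,j!^s\,(2N)!^s\,e^{Nr}\qquad\hbox{for all }j,N\ge0 .
\end{equation}
The same bound holds for $W_r$, so $\E<\infty$. Taking $N=\lambda+1$ and using $\|\chi^\lambda\|_s\le C^\lambda$, we get $\|\nabla^ju\|\le C^jj!^s\lambda^{C\lambda}$. Splitting frequencies at $K$ gives $\|\nabla u\|\le K\|u\|+K^{1-j}\|\nabla^ju\|$. For $j=N_0\lambda$ the last term is at most $K(CN_0^s\lambda^{-\ve})^{N_0\lambda}\lambda^{C\lambda}$. This tends to zero if the fixed integer $N_0$ is large enough. Hence
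\begin{equation}\label{freq}
\|\nabla u\|\le K\|u\|+1,\qquad\quad\|\nabla u_\perp\|\le K\|u_\perp\|+1 .
\end{equation}

\step6 Multiply (\ref{Weq}) by $\omega^{-\lambda}\chi^\lambda\chi_0$. The terms $|W|+|W_r|$ contribute $O(\E)$ in $L^2$. The commutators with $\chi_0$ are supported where $1\le\omega\le2$, and contribute $O(1)$. Those of $e^{2r}\nabla$ with $\chi^\lambda$ are bounded by
\[
C\lambda\,\omega\,(\chi/\omega)^{\lambda-1}\chi_0|W|\le C\lambda\bigl(\omega\chi_0+|u|\bigr),
\]
and contribute $O(\E)$. If $d\ge3$, then (\ref{flatG}) gives $|\nabla W|^2\le C_N\tau^Ne^{2r}|\nabla W|$ for $\omega\le2$. Choosing $N$ with $\tau^NK\le1$ and using (\ref{freq}), we see that this term also contributes $O(\E)$.

The second equation in (\ref{Weq}) now yields
\[
\lambda^2\|u_\perp\|\le\|(\partial_r+\lambda)^2u_\perp\|\le C\E ,
\]
where the first inequality follows by Fourier transform in $r$. If $d\ge3$, then (\ref{par}) and (\ref{freq}) give $\tau^2\|\nabla u_\perp\|\le C\lambda^{2\ve}\E$. In every dimension we thus have
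\begin{equation}\label{upm}
\bigl\|(\partial_r+\lambda)^2u_\pm\mp Bu_\pm-2^\lambda\mathfrak m\chi_1\Psi\bigr\|\le C\lambda^{2\ve}\E ,
\end{equation}
with $B$ as in Lemma~\ref{l:carl}. If $d=2$ then $B'=0$. If $d\ge3$, again by (\ref{par}) and (\ref{freq}),
\[
\|B'u_\pm\|\le C\tau^{5/2}\bigl(K\|u\|+1\bigr)=o(\lambda)\,\E .
\]
Since $u,u_r\in L^2$, cutting off $u$ near $r=-\infty$ produces errors which tend to zero. We can therefore apply (\ref{carl}) to $u_\pm$ with the fields $\pm b$, and to $u_\perp$ with the zero field. Since $2\ve<1/2$, this gives
\begin{equation}\label{E1}
\lambda^{1/2}\E\le C\,2^\lambda\|\Psi\|+o(\lambda^{1/2})\,\E+\lambda^{3/2}.
\end{equation}
In view of (\ref{lap}), for $\lambda$ large we conclude that
\begin{equation}\label{E2}
\E\le C\lambda^{-1/2}\,2^\lambda\|\Psi\| .
\end{equation}

\step7 Since $b_1=1$ and $\tau^2k=2\nu^2$, the function $\psi=e^{-\nu\omega}\cos(k\xi_1+\nu\omega)$ solves the adjoint equation $\psi_{\omega\omega}+\tau^2b\cdot\nabla\psi=0$. Moreover, $\Psi$ is a constant multiple of $\omega^{\lambda-1}\psi$. Testing this equation with $\omega^\lambda u_+$ gives
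\[
\bigl\langle(\partial_r+\lambda)(\partial_r+\lambda-1)u_+-e^{2r}\dv(b\,u_+),\ \Psi\bigr\rangle=0 .
\]
The first factor differs from $(\partial_r+\lambda)^2u_+-Bu_+$ by $O(\E)$ in $L^2$. By (\ref{lap}), (\ref{upm}) and (\ref{E2}) we obtain
\[
2^\lambda\|\Psi\|^2\le C\,2^\lambda\langle\mathfrak m\chi_1\Psi,\Psi\rangle\le C\lambda^{2\ve}\E\,\|\Psi\|\le C\lambda^{2\ve-1/2}\,2^\lambda\|\Psi\|^2 .
\]
This is impossible for $\lambda$ large. Hence every $\mathcal F_n$ is nowhere dense. \qed

\pf{ of Theorem~\ref{t:52}} {\bf 1.} Let $\mathcal F_n\subset\mathcal Y^s$ be the set of data having a solution on $Q_{1/n}$ with $m^\pm\ge1/n$ and $|t|\sup|D\bfw^\pm|\le1/2$. We require this solution to have Lipschitz constant at most $n$ if $d=2$, and to satisfy $|D^jY|\le n^{j+1}j!^s$ if $d\ge3$. These sets are closed. For $d\ge3$ this follows from Ascoli's theorem. For $d=2$, the bound on $Y_{\sigma\sigma}$ shows that uniform convergence of $Y$ implies that of $Y_\sigma$, while $m^\pm$ are linear in the weakly convergent factor $Y_\xi$.

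Suppose that $\mathcal F_n$ has nonempty interior. Then this interior contains analytic data for which $P_0,V^+,V^-$ are independent at $\xi=0$. Let $Y=Y_0+\sigma P_0+\sigma^2U$ be the analytic solution. By (\ref{mJ}), the initial position $X^+(\sigma,\xi)$ of the absorbed particle is an analytic local diffeomorphism.

\step2 Up to the orientation, $U$ solves a system of the form (\ref{FS}), with
\[
\Gamma=2I,\qquad P=Y_\sigma,\qquad R_i=Y_{\xi_i},\qquad\widehat V^\pm=V^\pm,\qquad\hat\rho^\pm=\rho^\pm .
\]
Now $R_i$ contains $\sigma^2U_{\xi_i}$ in place of $\sigma^4U_{\xi_i}$. Define $a_i,b,\mathbf Q$ as in step 2 above, but let $e^r=\int_0^\sigma\sqrt{a_1}\,d\sigma'$. Then $\theta=\gamma\partial_r$, with $\gamma=1+O(\sigma)$ and $\sigma^2a_1=\gamma^2e^{2r}$.

Replace $\bar\rho^+$ by $(1+f)\bar\rho^+$, with $f$ as in (\ref{fdef}). For the new solution, $\widetilde U$, $\theta\widetilde U$ and $\sigma^2D_\xi\widetilde U$ are uniformly bounded. Hence (\ref{Weq}) holds, and the lower bound on $\mathfrak m$ follows from admissibility. The derivatives of the right hand side of the system with respect to $U$ and $\theta U$ are $O(\sigma)$. So, for $d=2$, Lemma~\ref{l:flat} applies with $L=(\theta+1)(\theta+2)I$, $a=0$ and $\delta=1$. For $d\ge3$ the Taylor coefficients at $\sigma=0$ again coincide, which gives (\ref{flatG}) and (\ref{freq}). Steps 6 and 7 are unchanged and yield a contradiction. \qed

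\begin{remark}{\rm
Let $d=2$ and assume {\bf (A4)}. Then the pancake of Theorem~\ref{t:41} is locally unique, up to relabeling, also in the class $\C^{1,\alpha}$. Indeed, repeat steps 2 and 4--6 of the proof of Theorem~\ref{t:51} with $f=0$ and a fixed small $\tau$. For $d=2$ these steps only need $U$ to be smooth. The first term on the right of (\ref{E1}) is now absent, so $\|u\|$ stays bounded as $\lambda\to\infty$. This forces $W=0$ where $\omega<1$ and $\chi=1$.}
\end{remark}

\begin{remark}\label{r:planar}{\rm
For every $d\ge3$ and $2<s\le\infty$, there are data in $\mathcal O^s$ with no pancake of class $\C^{1,\alpha}$. Start from planar data $(\bar\rho,\bfw)$ with this property. Multiplying $\bfw$ by a slowly varying cutoff, we can assume that it has compact support. For $x=(\hat x,x'')\in\R^2\times\R^{d-2}$, take the density $\bar\rho(\hat x)$ and the velocity $\bigl(e^{-|x''|^2}\bfw(\hat x),\,0\bigr)$. These satisfy {\bf (A3)--(A4)}. Suppose that they had a pancake, labeled as in Lemma~\ref{l:edge}. By (P2)--(P3), the last $d-2$ components of $X^\pm$ would equal those of $\xi$. Setting them equal to zero would give a pancake for the planar data, a contradiction.}
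\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} A.~I.~Aptekarev and Yu.~G.~Rykov, Detailed description of the evolution mechanism for singularities in the system of pressureless gas dynamics. {\it Dokl. Math.} {\bf 99} (2019), 79--82.

\bibitem{BG} M.~S.~Baouendi and C.~Goulaouic, Singular nonlinear Cauchy problems. {\it J. Differential Equations} {\bf 22} (1976), 268--291.

\bibitem{BD} S.~Bianchini and S.~Daneri, On the sticky particle solutions to the multi-dimensional pressureless Euler equations. {\it J. Differential Equations} {\bf 368} (2023), 173--202.

\bibitem{BCH} A.~Bressan, G.~Chen, and S.~Huang, Generic singularities for 2D pressureless flow. arXiv:2307.11602.

\bibitem{BCH2} A.~Bressan, G.~Chen, and S.~Huang, The initial stages of a generic singularity for a 2D pressureless gas. arXiv:2408.06877.

\bibitem{BN} A.~Bressan and T.~Nguyen, Non-existence and non-uniqueness for multidimensional sticky particle systems. {\it Kinet. Relat. Models} {\bf 7} (2014), 205--218.

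\bibitem{CEH} G.~Chen, F.~El-Katri, and S.~Huang, Development of singular surfaces and formation of generic singularities in 3D pressureless flows. arXiv:2610.34958.

\bibitem{Gev} M.~Gevrey, Sur la nature analytique des solutions des \'equations aux d\'eriv\'ees partielles. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 35} (1918), 129--190.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, {\it Stable Mappings and Their Singularities.} Springer, New York, 1973.

\bibitem{Kom} H.~Komatsu, The implicit function theorem for ultradifferentiable mappings. {\it Proc. Japan Acad. Ser. A} {\bf 55} (1979), 69--72.

\bibitem{LMX} N.~Lerner, Y.~Morimoto, and C.-J.~Xu, Instability of the Cauchy--Kovalevskaya solution for a class of nonlinear systems. {\it Amer. J. Math.} {\bf 132} (2010), 99--123.

\bibitem{Lewy} H.~Lewy, An example of a smooth linear partial differential equation without solution. {\it Ann. of Math.} {\bf 66} (1957), 155--158.

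\bibitem{Met} G.~M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem. {\it Contemp. Math.} {\bf 368} (2005), 337--356.

\bibitem{Miz} S.~Mizohata, Unicit\'e du prolongement des solutions pour quelques op\'erateurs diff\'erentiels paraboliques. {\it Mem. Coll. Sci. Univ. Kyoto Ser. A} {\bf 31} (1958), 219--239.

\bibitem{Mor} B.~Morisse, On hyperbolicity and Gevrey well-posedness. Part one: the elliptic case. arXiv:1611.07225.

\bibitem{PW} P.~Pong\'erard and C.~Wagschal, Op\'erateurs de Fuchs non lin\'eaires. {\it Ann. Fac. Sci. Toulouse Math.} {\bf 16} (2007), 303--329.

\bibitem{R1} Yu.~G.~Rykov, Propagation of singularities of shock wave type in a system of equations of two-dimensional pressureless gas dynamics. {\it Math. Notes} {\bf 66} (1999), 628--635.

\bibitem{R2} Yu.~G.~Rykov, On the nonhamiltonian character of shocks in 2-D pressureless gas. {\it Boll. Unione Mat. Ital. Sez. B} {\bf 5} (2002), 55--78.

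\bibitem{Sever} M.~Sever, An existence theorem in the large for zero-pressure gas dynamics. {\it Differential Integral Equations} {\bf 14} (2001), 1077--1092.

\bibitem{Z} Ya.~B.~Zeldovich, Gravitational instability: an approximate theory for large density perturbations. {\it Astron. Astrophys.} {\bf 5} (1970), 84--89.

\end{thebibliography}
\end{document}
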